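\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\ro}{\mathbb{R}}
\newcommand{\mo}{\mathbb{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\power}{\mathcal{P}}
\newcommand{\pk}{\mathfrak{p}_\kappa}
\newcommand{\bk}{\mathfrak{b}_\kappa}
\newcommand{\pos}[3]{\binom{#1}{#2}\rightarrow\binom{#1}{#2}_{#3}}
\newcommand{\npos}[3]{\binom{#1}{#2}\nrightarrow\binom{#1}{#2}_{#3}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cof}

\title{The strong polarized relation at the least Mahlo cardinal}
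\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show, relative to a supercompact cardinal, that the least Mahlo cardinal $\kappa$ can satisfy $\pos{\kappa^+}{\kappa}{\theta}$ for every $\theta<\kappa$. This solves the problem of whether the strong polarized relation can hold at an inaccessible cardinal which is not weakly compact. The forcing is an Easton support product, and the proof rests on a fusion lemma which treats $\kappa^+$ many names at once. In the other direction, we prove in ZFC that $\npos{\mu^{++}}{\mu^+}{\mu}$ for every infinite cardinal $\mu$, and that two colors suffice when $2^\mu=\mu^+$. In particular, the relation $\pos{\aleph_2}{\aleph_1}{\aleph_0}$, which holds under AD, is inconsistent with the Axiom of Choice.
\end{abstract}

The polarized partition relation $\pos{\lambda}{\kappa}{\theta}$ states that every coloring $d\colon\lambda\times\kappa\to\theta$ is constant on a rectangle $Y\times B$ with $|Y|=\lambda$ and $|B|=\kappa$. We refer to the instance $\lambda=\kappa^+$ as the \emph{strong polarized relation} at $\kappa$. A basic problem of the partition calculus is to determine the cardinals at which it can hold. The classical restriction is the following.

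\begin{theorem}[Erd\H{o}s, Hajnal and Rado, \cite{EHR}]\label{Theorem: EHR}
If $\kappa$ is infinite and $2^\kappa=\kappa^+$, then $\npos{\kappa^+}{\kappa}{2}$.
\end{theorem}

When $2^\kappa>\kappa^+$, the positive relation for two colors is known to be consistent at $\omega$, at supercompact cardinals and at singular strong limit cardinals; see the work of Garti and Shelah \cite{GS12,GS14}. At a regular cardinal $\kappa$, the standard way to obtain it is to make the splitting number $\mathfrak{s}_\kappa$ larger than $\kappa^+$. For uncountable $\kappa$ this implies weak compactness, by a theorem of Suzuki, so the method says nothing about smaller regular cardinals. In his recent account of the subject, Garti \cite{Garti26} lists two problems as open:
\begin{itemize}
\item Can the relation hold at a small large cardinal, such as an inaccessible cardinal which is not weakly compact? (See \cite[footnote 5]{Garti26}.)
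\item Can it hold at a successor cardinal? In particular, $\pos{\aleph_2}{\aleph_1}{\aleph_0}$ follows from AD. Is it consistent with ZFC?
\end{itemize}

Our main theorem answers the first question. Here $\pk$ is the pseudo-intersection number of $\kappa$ (Definition \ref{Definition: p}).

\begin{theorem}\label{Theorem: main}
Suppose that $\kappa$ is measurable and $\pk>\kappa^+$. There is a $\kappa$-c.c.\ poset $\po$ of size $\kappa$ which forces the following:
\begin{enumerate}
\item $\kappa$ is the least Mahlo cardinal. In particular, it is inaccessible and not weakly compact.
\item $\pos{\kappa^+}{\kappa}{\theta}$ holds for every $\theta<\kappa$.
\end{enumerate}
\end{theorem}

The hypothesis can be forced from a supercompact cardinal, and the proof then applies to many values of $\lambda$ simultaneously.

\begin{corollary}\label{Corollary: consistency}
Assume GCH. Let $\kappa$ be supercompact and let $\Lambda>\kappa^+$ be regular. Then in some forcing extension $\kappa$ is the least Mahlo cardinal, $2^\kappa=\Lambda$, and $\pos{\lambda}{\kappa}{\theta}$ holds for every $\theta<\kappa$ and every cardinal $\lambda<\Lambda$ of cofinality greater than $\kappa$.
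\end{corollary}

The approach has some resemblance to Kaplan's proof \cite{Kaplan} of the Friedman--Magidor theorem \cite{FM} on the number of normal measures. His \emph{splitting forcing} is a nonstationary support product of atomic posets below a measurable cardinal $\kappa$. A fusion argument reduces each dense set in a normal ultrapower to the coordinates up to $\kappa$. As a result, a lift of a normal measure is determined by the generic value at the single coordinate $\kappa$, and the measure splits into one piece for each possible value.

In our product, the factor at $\alpha$ is the poset which destroys the Mahloness of $\alpha$. (The use of such posets below a measurable cardinal goes back to Boos \cite{Boos}; see also Kunen and Paris \cite{KP}.) No normal measure lifts to the resulting extension. However, there are only $\kappa$ many \emph{conditions} at coordinate $\kappa$. So once the coordinates above $\kappa$ have been dealt with by fusion, any $\kappa^+$ many names include $\kappa^+$ many which are decided by the same condition.

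There are two further differences. First, the fusion must treat $\kappa^+$ many names together, and this is where $\pk>\kappa^+$ is used. Second, Kaplan observed that nonstationary support products may collapse $2^\kappa$ to $\kappa^+$, which Theorem \ref{Theorem: EHR} does not allow. We force only with the conditions of Easton support. The fusion produces a condition of the nonstationary support product which is too large to belong to the generic filter, but the filter contains unboundedly many of its blocks, and that turns out to be enough.

Our second theorem shows that clause 2 of Theorem \ref{Theorem: main} fails at every successor cardinal.

\begin{theorem}\label{Theorem: successors}
Let $\mu$ be an infinite cardinal.
\begin{enumerate}
\item $\npos{\mu^{++}}{\mu^+}{\mu}$.
\item If $2^\mu=\mu^+$, then $\npos{\mu^{++}}{\mu^+}{2}$, regardless of the value of $2^{\mu^+}$.
\end{enumerate}
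\end{theorem}

For $\mu=\aleph_0$, the first clause answers the question about $\aleph_1$ stated above. For regular $\mu$ it is sharp: starting from a huge cardinal, one can force $\binom{\mu^{++}}{\mu^+}\rightarrow\binom{\tau}{\mu^+}_\mu$ for every ordinal $\tau<\mu^{++}$ (see \cite{Garti26}). The proof of Theorem \ref{Theorem: successors} does not use forcing. It divides into two cases according to the value of the bounding number of $\mu^+$.

Thus a regular uncountable $\kappa$ which satisfies the strong polarized relation for every $\theta<\kappa$ must be weakly inaccessible, and it can be the least Mahlo cardinal. We do not settle the case of inaccessibles which are not Mahlo, nor the case of two colors at $\mu^+$ when $2^\mu>\mu^+$.

The paper is organized as follows. Section \ref{Section: fusion} introduces the product and proves the fusion lemma. Section \ref{Section: Mahlo} contains the proofs of Theorem \ref{Theorem: main} and Corollary \ref{Corollary: consistency}. Section \ref{Section: successors} proves Theorem \ref{Theorem: successors}, and Section \ref{Section: questions} collects some open questions.

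As in \cite{Kaplan}, $p\geq q$ means that $p$ is the stronger condition. ``Inaccessible'' and ``Mahlo'' always mean strongly inaccessible and strongly Mahlo. Standard facts about forcing, including Easton's lemma, can be found in \cite{Cummings}.

\section{Products and fusion}\label{Section: fusion}

In this section and the next, $\kappa$ is a measurable cardinal and $I$ is the set of Mahlo cardinals below $\kappa$.

\begin{definition}\label{Definition: forcing}
For an inaccessible $\alpha$, let $\qo_\alpha$ be the set of nonempty, closed, bounded subsets of $\alpha$ which contain no inaccessible cardinal, ordered by end-extension.

The poset $\po$ consists of all functions $p$ such that:
\begin{enumerate}
\item $\dom(p)\subseteq I$, and $p(\alpha)\in\qo_\alpha$ for every $\alpha\in\dom(p)$.
\item $\dom(p)\cap\delta$ is bounded in $\delta$ for every inaccessible $\delta\leq\kappa$.
\end{enumerate}
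We set $p'\geq p$ if $\dom(p')\supseteq\dom(p)$ and $p'(\alpha)$ end-extends $p(\alpha)$ for every $\alpha\in\dom(p)$.

The nonstationary support product $\po^{NS}\supseteq\po$ is obtained by replacing ``bounded'' with ``nonstationary'' in clause 2.
\end{definition}

Note that $\po\subseteq V_\kappa$, so $|\po|=\kappa$. For $\beta<\kappa$, let $\po\uhr\beta$ and $\po\setminus\beta$ be the sets of conditions with domain contained in $\beta$ and in $\kappa\setminus\beta$, respectively. Then $\po\cong(\po\uhr\beta)\times(\po\setminus\beta)$. For an infinite cardinal $\nu<\kappa$, let
$$\po^{>\nu}=\{p\in\po\setminus(\nu+1)\colon \max(p(\alpha))>\nu\text{ for every }\alpha\in\dom(p)\}.$$

\begin{lemma}\label{Lemma: closure}
The set $\po^{>\nu}$ is dense in $\po\setminus(\nu+1)$, and every increasing sequence in $\po^{>\nu}$ of length at most $\nu$ has an upper bound in $\po^{>\nu}$.
\end{lemma}

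\begin{proof}
For density, add a large enough successor ordinal to each $p(\alpha)$.

Given an increasing sequence, let $a$ be the union of the domains. It is disjoint from $\nu+1$. If $\delta>\nu$ is inaccessible, then $a\cap\delta$ is a union of at most $\nu$ bounded subsets of $\delta$, so it is bounded.

For $\alpha\in a$, let $c$ be the union of the values at $\alpha$ and let $\gamma=\sup(c)$. Then $\nu<\gamma<\alpha$. If $\gamma\notin c$, then $\cf(\gamma)\leq\nu$, so $\gamma$ is not inaccessible. In either case $c\cup\{\gamma\}\in\qo_\alpha$, and we take this as the value of the upper bound at $\alpha$.
\end{proof}

\begin{definition}\label{Definition: p}
A family $\mathcal{X}$ of subsets of a set of size $\kappa$ has the \textbf{strong intersection property} if any fewer than $\kappa$ of its members have an intersection of size $\kappa$. A \textbf{pseudo-intersection} of $\mathcal{X}$ is a set $X$ of size $\kappa$ such that $|X\setminus X'|<\kappa$ for every $X'\in\mathcal{X}$. The cardinal $\pk$ is the least size of a family with the strong intersection property and no pseudo-intersection.
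\end{definition}

A normal measure on $\kappa$ is such a family, so $\pk\leq2^\kappa$.

\begin{definition}
A cardinal $\lambda$ is \textbf{suitable} if $\kappa<\cf(\lambda)\leq\lambda<\pk$, and there is an elementary embedding $j\colon V\to M$ with critical point $\kappa$ such that $M$ is transitive and closed under sequences of length less than $\lambda$.
\end{definition}

If $\pk>\kappa^+$, then any normal ultrapower witnesses that $\kappa^+$ is suitable.

The fusion lemma of \cite{Kaplan}, which derives from \cite{FM}, deals with one sequence of dense sets indexed by the ordinals below $\kappa$. The next lemma deals with $\lambda$ such sequences. The price is that it keeps only $\lambda$ many of them, and that it works on an unbounded set of indices in place of a club.

\begin{lemma}[Simultaneous fusion]\label{Lemma: fusion}
Let $\lambda$ be suitable, $\theta<\kappa$ and $p\in\po$. For $\xi<\lambda$, $\alpha\in I$ and $i<\theta$, let $D(\xi,\alpha,i)$ be an open subset of $\po$, and assume that $\bigcup_{i<\theta}D(\xi,\alpha,i)$ is dense for all $\xi$ and $\alpha$. Then there are:
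\begin{itemize}
\item a condition $r\geq p$, a condition $q\in\qo_\kappa$ and an ordinal $i<\theta$,
\item a set $Y\subseteq\lambda$ of size $\lambda$ and a set $Z\subseteq I$ unbounded in $\kappa$,
\item conditions $s_\alpha\in\po$ for $\alpha\in Z$,
\end{itemize}
such that the following hold for every $\alpha\in Z$:
\begin{enumerate}
\item $\min(\dom(s_\alpha))=\alpha$ and $s_\alpha(\alpha)=q$.
\item $\dom(r)\cup\bigcup_{\beta\in Z\cap\alpha}\dom(s_\beta)$ is a bounded subset of $\alpha$.
\item $r\cup s_\alpha\in D(\xi,\alpha,i)$ for every $\xi\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\colon V\to M$ witness that $\lambda$ is suitable, and let $\nu=(2^\kappa)^M$. Since $V_{\kappa+1}\subseteq M$, we have
$$\lambda<\pk\leq2^\kappa\leq\nu<j(\kappa).$$
For the same reason $\kappa\in j(I)$, $j(\po)\uhr\kappa=\po$, and the poset at coordinate $\kappa$ of $j(\po)$ is $\qo_\kappa$. The set $j(I)$ is disjoint from $(\kappa,\nu]$. Let $\ro=j(\po)^{>\nu}$, as computed in $M$. By Lemma \ref{Lemma: closure} in $M$, $\ro$ is dense in $j(\po)\setminus(\kappa+1)$. An increasing sequence in $\ro$ of length less than $\lambda$ belongs to $M$, so by the same lemma it has an upper bound in $\ro$.

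We first deal with the coordinates above $\kappa$. For $\xi<\lambda$ and $i<\theta$, let
$$E(\xi,i)=j\big(\la D(\xi,\alpha,i)\colon\alpha\in I\ra\big)(\kappa).$$
These sets are open in $j(\po)$. Since $\theta<\kappa$, the set $\bigcup_{i<\theta}E(\xi,i)$ is dense for every $\xi$. By recursion on $\xi<\lambda$, choose $r_\xi\geq p$ in $\po$, $q_\xi\in\qo_\kappa$, $i_\xi<\theta$ and $t_\xi\in\ro$, so that $\la t_\xi\colon\xi<\lambda\ra$ is increasing and
\begin{equation}\label{Equation: decided}
r_\xi\cup\{\la\kappa,q_\xi\ra\}\cup t_\xi\in E(\xi,i_\xi).
\end{equation}
At step $\xi$, take an upper bound $t\in\ro$ of the earlier $t_\zeta$. Extend $p\cup\{\la\kappa,\{0\}\ra\}\cup t$ into one of the sets $E(\xi,i)$, and then extend the part above $\kappa$ into $\ro$.

Next we fix the coordinates up to $\kappa$. There are only $\kappa$ many possible triples $\la r_\xi,q_\xi,i_\xi\ra$, and $\cf(\lambda)>\kappa$. So there is a set $Y_0\subseteq\lambda$ of size $\lambda$ on which the triple has a constant value $\la r,q,i\ra$. This value belongs to $V_\kappa$, so it is fixed by $j$.

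It remains to reflect (\ref{Equation: decided}) below $\kappa$. For a nonempty $s\in\po$, write $\alpha(s)=\min(\dom(s))$. For $\gamma<\kappa$ and $\xi\in Y_0$, define
\begin{align*}
W&=\{s\in\po\colon s\neq\emptyset,\ \dom(r)\subseteq\alpha(s)\text{ and }s(\alpha(s))=q\},\\
W_\gamma&=\{s\in W\colon\alpha(s)>\gamma\},\\
X_\xi&=\{s\in W\colon r\cup s\in D(\xi,\alpha(s),i)\}.
\end{align*}
We claim that the family $\mathcal{X}=\{X_\xi\colon\xi\in Y_0\}\cup\{W_\gamma\colon\gamma<\kappa\}$ has the strong intersection property.

Let $y\subseteq Y_0$ have size less than $\kappa$, and let $\gamma<\kappa$. Put $\zeta=\sup(y)<\lambda$ and $s^*=\{\la\kappa,q\ra\}\cup t_\zeta$. Then $s^*\in j(W_\gamma)$. For $\xi\in y$ we have $t_\zeta\geq t_\xi$, so $r\cup s^*\in E(\xi,i)$ by (\ref{Equation: decided}); that is, $s^*\in j(X_\xi)$. As $|y|<\kappa$, it follows that
$$s^*\in j\Big(W_\gamma\cap\bigcap_{\xi\in y}X_\xi\Big).$$
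Hence $W_\gamma\cap\bigcap_{\xi\in y}X_\xi$ is nonempty. This is true for every $\gamma<\kappa$, so each of these sets has members with $\alpha(s)$ arbitrarily large, and therefore has size $\kappa$. This proves the claim.

Since $|\mathcal{X}|\leq\lambda<\pk$, there is a pseudo-intersection $X\subseteq W$ of $\mathcal{X}$. It meets every $W_\gamma$. For each $\xi\in Y_0$ we have $|X\setminus X_\xi|<\kappa$, so there is $\gamma_\xi<\kappa$ with $X\cap W_{\gamma_\xi}\subseteq X_\xi$. Let $Y\subseteq Y_0$ be a set of size $\lambda$ on which $\gamma_\xi$ has a constant value $\gamma^*$.

Finally, choose $\kappa$ many members $s$ of $X\cap W_{\gamma^*}$ by recursion, each time taking $\alpha(s)$ strictly above the supremum of $\dom(r)$ and of the domains of all the earlier choices. This is possible because $\kappa$ is regular and every condition in $\po$ has bounded domain. Let $Z$ be the set of the resulting ordinals $\alpha(s)$, and let $s_\alpha$ be the chosen condition with $\alpha(s_\alpha)=\alpha$. Clauses 1 and 2 hold by construction. Clause 3 holds because $s_\alpha\in X\cap W_{\gamma^*}\subseteq X_\xi$ for all $\xi\in Y$.
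\end{proof}

\begin{remark}
The union $p^*=r\cup\bigcup_{\alpha\in Z}s_\alpha$ is the fusion condition mentioned in the introduction, and the $s_\alpha$ are its blocks. It belongs to $\po^{NS}$. Indeed, let $\delta\leq\kappa$ be inaccessible. If $Z\cap\delta$ is bounded in $\delta$, then so is $\dom(p^*)\cap\delta$. Otherwise, by clause 2, the limit points of $Z$ below $\delta$ form a club disjoint from $\dom(p^*)$. The common value $q$ takes the place of the ordinal which selects a lift of the measure in \cite{Kaplan}.
\end{remark}

\section{The least Mahlo cardinal}\label{Section: Mahlo}

In this section we prove Theorem \ref{Theorem: main} and Corollary \ref{Corollary: consistency}. We begin with the effect of $\po$ on the cardinals up to $\kappa$. The arguments for this are standard.

\begin{lemma}\label{Lemma: least Mahlo}
The poset $\po$ is $\kappa$-c.c., and it forces that $\kappa$ is the least Mahlo cardinal.
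\end{lemma}

\begin{proof}
Suppose that a condition $p_\delta$ is given for every inaccessible $\delta<\kappa$. Since $p_\delta\uhr\delta\in V_\delta$, Fodor's lemma gives a stationary set on which $p_\delta\uhr\delta$ is constant. Take $\delta<\delta'$ in this set with $\dom(p_\delta)\subseteq\delta'$. Then $p_\delta\cup p_{\delta'}$ is a common extension of $p_\delta$ and $p_{\delta'}$. So $\po$ is $\kappa$-c.c.

Let $G\subseteq\po$ be generic over $V$. We check that every inaccessible $\delta\leq\kappa$ remains inaccessible. Let $\beta<\delta$ be an infinite cardinal of $V$, and let $\nu=(2^\beta)^V<\delta$. There are no inaccessibles in $(\beta,\nu]$, so
$$\po\cong(\po\uhr(\beta+1))\times(\po\setminus(\nu+1)).$$
The first factor has size at most $\nu$. By Lemma \ref{Lemma: closure}, the second has a dense subset which is closed under sequences of length at most $\nu$. By Easton's lemma, every function from $\beta$ to the ordinals in $V[G]$ belongs to $V[G\uhr(\beta+1)]$, where $\delta$ is still inaccessible. So in $V[G]$ we have $2^{|\beta|}<\delta$, and there is no cofinal map from $\beta$ to $\delta$.

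By the chain condition, the set of inaccessibles below $\kappa$ remains stationary. Hence $\kappa$ is Mahlo in $V[G]$.

Suppose that $\alpha<\kappa$ is Mahlo in $V[G]$. Then $\alpha\in I$. By genericity, $\bigcup\{p(\alpha)\colon p\in G,\ \alpha\in\dom(p)\}$ is a club in $\alpha$. None of its members is inaccessible in $V$, so none is inaccessible in $V[G]$, a contradiction.
\end{proof}

\begin{theorem}\label{Theorem: suitable}
If $\lambda$ is suitable and $\theta<\kappa$, then $\po$ forces $\pos{\lambda}{\kappa}{\theta}$.
\end{theorem}

\begin{proof}
Let $\dot d$ be a name which every condition forces to be a function from $\lambda\times\kappa$ to $\theta$, and let $p\in\po$. It is enough to find $r\geq p$ which forces that $\dot d$ is constant on a rectangle of the required size. Apply Lemma \ref{Lemma: fusion} to the sets
$$D(\xi,\alpha,i)=\{p'\in\po\colon p'\Vdash\dot d(\xi,\alpha)=i\},$$
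and obtain $r$, $i$, $Y$, $Z$ and $\la s_\alpha\colon\alpha\in Z\ra$. Let $G\subseteq\po$ be generic with $r\in G$, and define
$$B=\{\alpha\in Z\colon s_\alpha\in G\}.$$
Given $p'\in\po$ and $\gamma<\kappa$, there is $\alpha\in Z$ above $\gamma$ with $\dom(p')\subseteq\alpha$, and then $p'\cup s_\alpha$ is a condition extending both $p'$ and $s_\alpha$. By density, $B$ is unbounded in $\kappa$. By Lemma \ref{Lemma: least Mahlo}, $|B|=\kappa$ and $|Y|=\lambda$ in $V[G]$.

If $\xi\in Y$ and $\alpha\in B$, then $r\cup s_\alpha\in G\cap D(\xi,\alpha,i)$. Therefore $\dot d_G$ is constant on $Y\times B$, with value $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: main}]
Under the hypothesis, $\kappa^+$ is suitable. It is preserved by $\po$, so the theorem follows from Lemma \ref{Lemma: least Mahlo} and Theorem \ref{Theorem: suitable}.
\end{proof}

The consistency of the hypothesis is well known. It combines Laver's preparation with the usual iteration for a generalized Martin's Axiom. We include the argument for completeness.

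\begin{lemma}\label{Lemma: preparation}
Assume GCH. Let $\kappa$ be supercompact and let $\Lambda>\kappa^+$ be regular. There is a forcing extension, preserving all cofinalities from $\kappa$ on, in which $\kappa$ is supercompact and $\pk=2^\kappa=\Lambda$.
\end{lemma}

\begin{proof}
By Laver's theorem \cite{Laver}, after a $\kappa$-c.c.\ forcing of size $\kappa$, the supercompactness of $\kappa$ is preserved by every $\kappa$-directed-closed forcing. Work in this extension, where $\Lambda^{<\Lambda}=\Lambda$ still holds.

For $\mathcal{X}\subseteq\power(\kappa)$ with the strong intersection property, let $\mo(\mathcal{X})$ consist of the pairs $\la x,a\ra$ where the \emph{stem} $x$ is a bounded subset of $\kappa$ and $a\in[\mathcal{X}]^{<\kappa}$. Set $\la x',a'\ra\geq\la x,a\ra$ if $x'$ end-extends $x$, $a'\supseteq a$, and $x'\setminus x$ is contained in every member of $a$. The union of the stems in a generic filter is a pseudo-intersection of $\mathcal{X}$. Conditions with the same stem are compatible, and a directed set of fewer than $\kappa$ conditions is bounded by its coordinatewise union.

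Iterate posets of the form $\mo(\mathcal{X})$, where $|\mathcal{X}|<\Lambda$, for $\Lambda$ steps with supports of size less than $\kappa$. The iteration is $\kappa$-directed-closed, so $\kappa$ remains supercompact.

The conditions all of whose stems are canonical names for ground model sets are dense. To see this, use closure to extend a given condition to one which decides all of its stems, repeat this $\omega$ times, and take coordinatewise unions. Among any $\kappa^+$ such conditions, the $\Delta$-system lemma gives two whose stems agree on the intersection of their supports, and these two are compatible. So the iteration is $\kappa^+$-c.c.

It follows by induction that every stage has a dense subset of size at most $\Lambda$. Thus $2^\kappa\leq\Lambda$ throughout, and there are at most $\Lambda$ nice names for sequences of fewer than $\Lambda$ subsets of $\kappa$. Every such sequence in the final model appears at an intermediate stage. By bookkeeping, we can therefore arrange that every family of size less than $\Lambda$ with the strong intersection property is treated. In the final model $\Lambda\leq\pk\leq2^\kappa\leq\Lambda$.
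\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary: consistency}]
In the model of Lemma \ref{Lemma: preparation}, every cardinal $\lambda<\Lambda$ with $\cf(\lambda)>\kappa$ is suitable. Force with $\po$, which does not depend on $\lambda$. Since $|\po|=\kappa$, the value of $2^\kappa$ is unchanged. Now apply Lemma \ref{Lemma: least Mahlo} and Theorem \ref{Theorem: suitable}.
\end{proof}

\section{Successor cardinals}\label{Section: successors}

We turn to Theorem \ref{Theorem: successors}. From now on, $\kappa$ is only assumed to be regular and uncountable.

For $f,g\colon\kappa\to\kappa$, write $f<^*g$ if $f(\alpha)<g(\alpha)$ for all sufficiently large $\alpha<\kappa$. The bounding number $\bk$ is the least size of a $<^*$-unbounded family. Any $\kappa$ functions are bounded, so $\bk\geq\kappa^+$ and there is a $<^*$-increasing sequence of length $\kappa^+$. If $\bk=\kappa^+$, such a sequence can be chosen to be unbounded.

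\begin{definition}
A coloring $c\colon[\kappa]^2\to\theta$ is \textbf{rectangular} if there are no unbounded sets $A,B\subseteq\kappa$ such that $c$ is constant on $\{\la\gamma,\alpha\ra\in A\times B\colon\gamma<\alpha\}$.
\end{definition}

Our first lemma uses an unbounded sequence of functions to spread a rectangular coloring over $\kappa^+\times\kappa$.

\begin{lemma}\label{Lemma: small b}
Suppose that $\bk=\kappa^+$ and that there is a rectangular coloring $c\colon[\kappa]^2\to\theta$. Then $\npos{\kappa^+}{\kappa}{\theta}$.
\end{lemma}

\begin{proof}
Let $\la h_\xi\colon\xi<\kappa^+\ra$ be $<^*$-increasing and unbounded. For each $\xi$, the set $C_\xi=\{\gamma<\kappa\colon h_\xi[\gamma]\subseteq\gamma\}$ is a club which contains $0$. Let $\gamma_\xi(\alpha)=\max(C_\xi\cap(\alpha+1))$, and define
$$d(\xi,\alpha)=\begin{cases}c(\gamma_\xi(\alpha),\alpha)&\text{if }\alpha\notin C_\xi,\\0&\text{if }\alpha\in C_\xi.\end{cases}$$
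Assume towards a contradiction that $d$ has the constant value $i$ on $Y\times B$, where $|Y|=\kappa^+$ and $|B|=\kappa$. Since $c$ is rectangular, the set
$$\{\gamma<\kappa\colon c(\gamma,\alpha)=i\text{ for every }\alpha\in B\setminus(\gamma+1)\}$$
is contained in some $\gamma^*<\kappa$. So there is a nondecreasing $k\colon\kappa\to\kappa$ such that, for every $\gamma\geq\gamma^*$, some $\alpha\in B$ satisfies $\gamma<\alpha\leq k(\gamma)$ and $c(\gamma,\alpha)\neq i$.

Fix $\xi\in Y$ and $\delta\geq\min(C_\xi\setminus\gamma^*)$. Let $\gamma=\gamma_\xi(\delta)$, and let $\gamma'$ be the next point of $C_\xi$. Then $\gamma^*\leq\gamma\leq\delta<\gamma'$. Every $\alpha\in B$ with $\gamma<\alpha<\gamma'$ satisfies $c(\gamma,\alpha)=d(\xi,\alpha)=i$. By the choice of $k$, this implies $\gamma'\leq k(\gamma)$. Therefore
$$h_\xi(\delta)<\gamma'\leq k(\gamma)\leq k(\delta).$$
We have shown that $h_\xi<^*k$ for every $\xi\in Y$. As $Y$ is cofinal in $\kappa^+$, the function $k$ bounds the whole sequence, a contradiction.
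\end{proof}

The second lemma covers the remaining case at a successor cardinal. Its first clause is the classical construction of eventually different functions from a bound. The second clause uses Bernstein's lemma: given at most $\mu$ sets, each of the infinite size $\mu$, there is a two-coloring of their union which is constant on none of them.

\begin{lemma}\label{Lemma: large b}
Suppose that $\kappa=\mu^+$ and $\bk>\kappa^+$.
\begin{enumerate}
\item There is $d\colon\kappa^+\times\kappa\to\mu$ which is not constant on any $y\times B$ with $|y|=2$ and $|B|=\kappa$.
\item If $2^\mu=\kappa$, there is $d\colon\kappa^+\times\kappa\to2$ which is not constant on any $y\times B$ with $|y|=\mu$ and $|B|=\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For clause 1, let $\la f_\xi\colon\xi<\kappa^+\ra$ be $<^*$-increasing, and let $g$ be a $<^*$-bound for it. For each $\beta<\kappa$, fix an injection $e_\beta\colon\beta+1\to\mu$. Define
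$$d(\xi,\alpha)=e_{g(\alpha)}\big(\min\{f_\xi(\alpha),g(\alpha)\}\big).$$
If $\xi<\xi'$, then all sufficiently large $\alpha$ satisfy $f_\xi(\alpha)<f_{\xi'}(\alpha)<g(\alpha)$, and hence $d(\xi,\alpha)\neq d(\xi',\alpha)$.

For clause 2, note that $\kappa^\mu=\kappa$ and $(\kappa^+)^\mu=\kappa^+$. Fix distinct sets $x_\xi\subseteq\kappa$ for $\xi<\kappa^+$. For each $\alpha\in[\mu,\kappa)$, let $\la S^\alpha_\iota\colon\iota<\kappa\ra$ list the subsets of $\power(\alpha)$ of size $\mu$.

Let $y\in[\kappa^+]^\mu$. For all sufficiently large $\alpha$, the sets $x_\xi\cap\alpha$ for $\xi\in y$ are pairwise distinct. So there is $f_y\colon\kappa\to\kappa$ such that, for all sufficiently large $\alpha$,
$$\{x_\xi\cap\alpha\colon\xi\in y\}=S^\alpha_{f_y(\alpha)}.$$
There are only $\kappa^+$ functions $f_y$, so they have a $<^*$-bound $g$. For $\alpha\in[\mu,\kappa)$, use Bernstein's lemma to choose $F_\alpha\colon\power(\alpha)\to2$ which is not constant on $S^\alpha_\iota$ for any $\iota<g(\alpha)$. Let $d(\xi,\alpha)=F_\alpha(x_\xi\cap\alpha)$ for $\alpha\geq\mu$, and $d(\xi,\alpha)=0$ otherwise. Then for every $y\in[\kappa^+]^\mu$ and all sufficiently large $\alpha$, the coloring $d$ is not constant on $y\times\{\alpha\}$.
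\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: successors}]
Let $\kappa=\mu^+$. If $\bk>\kappa^+$, both clauses follow from Lemma \ref{Lemma: large b}. If $\bk=\kappa^+$, then by Lemma \ref{Lemma: small b} we only need rectangular colorings with the right number of colors.

For clause 1 we use Ulam's coloring $c(\gamma,\alpha)=e_\alpha(\gamma)$, where $e_\alpha\colon\alpha+1\to\mu$ is injective. It is rectangular, because $c(\gamma,\alpha)\neq c(\gamma',\alpha)$ whenever $\gamma<\gamma'<\alpha$.

For clause 2 we use a diagonalization from \cite{EHR}. Let $\la a_\iota\colon\iota<\kappa\ra$ list $[\kappa]^\mu$. For $\alpha<\kappa$, use Bernstein's lemma to choose $c_\alpha\colon\kappa\to2$ which is not constant on $a_\iota$ for any $\iota<\alpha$, and set $c(\gamma,\alpha)=c_\alpha(\gamma)$. Given unbounded $A,B\subseteq\kappa$, pick $\iota$ with $a_\iota\subseteq A$, and pick $\alpha\in B$ above both $\iota$ and $\sup(a_\iota)$. Then $c$ takes both values on $a_\iota\times\{\alpha\}$. So $c$ is rectangular.
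\end{proof}

Lemma \ref{Lemma: small b} also applies to the cardinal of Theorem \ref{Theorem: main}. It shows that the relation there requires more than the failure of GCH.

\begin{corollary}\label{Corollary: b is necessary}
If $\kappa$ is the least Mahlo cardinal and $\pos{\kappa^+}{\kappa}{\omega}$, then $\bk>\kappa^+$.
\end{corollary}

\begin{proof}
No ordinal below $\kappa$ is Mahlo. So for every limit $\beta<\kappa$ we may choose a club $C_\beta\subseteq\beta$ which contains no inaccessible cardinal. Let $C_{\beta+1}=\{\beta\}$. Every club in $\kappa$ has a proper initial segment which contains two inaccessibles, and this segment is not contained in any $C_\beta$. In the terminology of \cite{Todorcevic}, the sequence $\la C_\beta\colon\beta<\kappa\ra$ is nontrivial.

By \cite[Theorem 6.3.2]{Todorcevic}, the function $\rho_2\colon[\kappa]^2\to\omega$ associated with a nontrivial sequence has the following property. For every $n<\omega$, every family of $\kappa$ pairwise disjoint finite subsets of $\kappa$ has a subfamily of size $\kappa$ such that $\rho_2(\gamma,\alpha)>n$ whenever $\gamma<\alpha$ come from distinct members of the subfamily.

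Given unbounded $A,B\subseteq\kappa$, apply this to an increasing sequence of $\kappa$ pairs, each consisting of a point of $A$ and a point of $B$. It follows that $\rho_2$ is rectangular. Now use Lemma \ref{Lemma: small b}.
\end{proof}

\section{Open questions and concluding remarks}\label{Section: questions}

Theorems \ref{Theorem: main} and \ref{Theorem: successors} leave a gap between the successor cardinals and the Mahlo cardinals.

\begin{question}
Can the least inaccessible cardinal $\kappa$ satisfy $\pos{\kappa^+}{\kappa}{2}$?
\end{question}

The proof of Theorem \ref{Theorem: suitable} uses the fact that every condition is compatible with all sufficiently high blocks of the fusion. This fails for the poset $\qo_\kappa$, which would be the natural way to destroy the Mahloness of $\kappa$ itself.

At successor cardinals, what remains is the number of colors.

\begin{question}
Is $\pos{\aleph_2}{\aleph_1}{2}$ consistent with ZFC?
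\end{question}

By Theorem \ref{Theorem: successors}, CH would have to fail in such a model.

Finally, supercompactness entered the case $\lambda=\kappa^+$ only through Lemma \ref{Lemma: preparation}, and we do not expect it to be necessary.

\begin{question}
What is the consistency strength of the strong polarized relation at the least Mahlo cardinal?
\end{question}

\begin{thebibliography}{99}

\bibitem{Boos}
W.~Boos.
Boolean extensions which efface the Mahlo property.
\emph{Journal of Symbolic Logic} 39 (1974), 254--268.

\bibitem{Cummings}
J.~Cummings.
Iterated forcing and elementary embeddings.
In \emph{Handbook of Set Theory}, Springer, 2010, 775--883.

\bibitem{EHR}
P.~Erd\H{o}s, A.~Hajnal and R.~Rado.
Partition relations for cardinal numbers.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae} 16 (1965), 93--196.

\bibitem{FM}
S.-D.~Friedman and M.~Magidor.
The number of normal measures.
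\emph{Journal of Symbolic Logic} 74 (2009), 1069--1080.

\bibitem{Garti26}
S.~Garti.
Quadruples and cubes.
arXiv:2609.11239, 2026.

\bibitem{GS12}
S.~Garti and S.~Shelah.
A strong polarized relation.
\emph{Journal of Symbolic Logic} 77 (2012), 766--776.

\bibitem{GS14}
S.~Garti and S.~Shelah.
Partition calculus and cardinal invariants.
\emph{Journal of the Mathematical Society of Japan} 66 (2014), 425--434.

\bibitem{Kaplan}
E.~Kaplan.
The number of normal measures, revisited.
arXiv:2507.20466, 2025.

\bibitem{KP}
K.~Kunen and J.~B.~Paris.
Boolean extensions and measurable cardinals.
\emph{Annals of Mathematical Logic} 2 (1971), 359--377.

\bibitem{Laver}
R.~Laver.
Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing.
\emph{Israel Journal of Mathematics} 29 (1978), 385--388.

\bibitem{Todorcevic}
S.~Todorcevic.
\emph{Walks on Ordinals and Their Characteristics}.
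Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
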